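\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\Gr{{\rm Gr}}
\def\tF{{\tilde F}}
\def\oPi{\mathring{\Pi}}
\def\Bound{{\rm Bound}}
\def\J{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\n{{\mathfrak n}}
\def\fd{{\mathfrak d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\spn}{span}

\newcommand\defn[1]{{\it #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

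\begin{document}
\title{Amplituhedron varieties and cores of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lam computed the cohomology class of the image of a positroid variety under a general amplituhedron map, up to an undetermined degree and provided that the dimension does not drop. We compute the class exactly, for every positroid variety. It is the truncated affine Stanley symmetric function of a second positroid, which we call the core.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The positroid varieties $\Pi_f$ of \cite{Pos,KLS} stratify the complex Grassmannian $\Gr(k,n)$. They are indexed by the set $\Bound(k,n)$ of bounded affine permutations, and by \cite{KLS} the class of $\Pi_f$ is the affine Stanley symmetric function $\tF_f$ of \cite{LamAff}.

Fix $m \geq 1$ with $\ell := n-k-m > 0$. A surjective linear map $Z:\C^n \to \C^{k+m}$ induces a rational map $\Gr(k,n) \dashrightarrow \Gr(k,k+m)$. When $Z$ is positive, this is the map that defines the amplituhedron \cite{AT}. Let $Z_f$ be its restriction to $\Pi_f$, and let $Y_f$ be the closure of the image of $Z_f$. One says that $f$ has \defn{kinematical support} if $\dim Y_f = \dim \Pi_f$ for general $Z$, and then $d_f$ denotes the degree of $Z_f$. If $\tF_f = \sum_\lambda c_\lambda s_\lambda$ is the Schur expansion, the \defn{truncation} of $\tF_f$ is the symmetric function
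$$
\tau_{k+m}(\tF_f) = \sum_{\mu \subseteq (m)^k} c_{\mu + (n-k-m)^k}\, s_\mu .
$$
The main theorem of Lam's paper \cite{Lam} says that $f$ has kinematical support exactly when $\tau_{k+m}(\tF_f) \neq 0$, and that in this case $[Y_f] = \frac{1}{d_f}\tau_{k+m}(\tF_f)$ for general $Z$. This leaves two things undetermined.
\begin{enumerate}
\item If $\dim \Pi_f < km$, the formula is one equation in the two unknowns $[Y_f]$ and $d_f$. It shows only that $d_f$ divides the coefficients of the truncation.
\item If $f$ does not have kinematical support, it says nothing about $[Y_f]$.
\end{enumerate}

The lack of a formula for $d_f$ is pointed out in \cite[Section 17]{LamCDM}. Later work has treated particular cases. For $\dim \Pi_f = km$, the degree was interpreted as a number of vector-relation configurations in \cite{EPSTW}. For $\dim \Pi_f = km-1$, Pratt and Sturmfels \cite[Theorem 3.5]{PS} express the degree of the Chow--Lam form by the one coefficient of the truncation. This counts the hypersurface with multiplicity $d_f$; see Example \ref{ex:sum}. The form itself was computed for a class of trees in \cite{LLZ}, and classes of faces of the $m=2$ amplituhedron are studied in \cite{LamTwo}.

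We settle (1) and (2) for all $k,m,n$ and $f$. For $0 \leq a \leq k$ and $g \in \Bound(a,n)$, write $g \sqsubseteq f$ if every $X \in \Pi_f$ contains some $A \in \Pi_g$.

\begin{definition}\label{def:core}
Suppose $f$ has kinematical support. Its \emph{core} is the $g \in \Bound(a,n)$, with $a$ as small as possible, such that
$$
g \sqsubseteq f \qquad \text{and} \qquad \dim \Pi_f - \dim \Pi_g = (k-a)m.
$$
The core of an arbitrary $f$ is the core of $f'$, where $\Pi_{f'} \subseteq \Pi_f$ has kinematical support and has the largest dimension subject to this.
\end{definition}

\begin{theorem}\label{thm:main}
Every $f \in \Bound(k,n)$ has a unique core $g \in \Bound(a,n)$. For general $Z$ the following hold.
\begin{enumerate}
\item The class of $Y_f$ in $H^*(\Gr(k,k+m))$ is
$$
[Y_f] = \tau_{a+m}(\tF_g).
$$
\item If $f$ has kinematical support, then $d_f = \tau_{k+m}(\tF_f)/\tau_{a+m}(\tF_g)$.
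\item The Grassmann bundle
$$
\{(A,Y) \in \Pi_g \times \Gr(k,k+m) \mid A \cap \ker Z = 0,\ Z(A) \subseteq Y\}
$$
projects birationally onto $Y_f$. In particular, $Y_f$ is rational.
\item For $f' \in \Bound(k,n)$, we have $Y_f = Y_{f'}$ if and only if $f$ and $f'$ have the same core.
\end{enumerate}
\end{theorem}

When $a = 0$ we set $\tau_m(\tF_g) = 1$. The core can be computed by at most $k$ rounds of Gaussian elimination (Proposition \ref{prop:algorithm}), though we do not have a purely combinatorial rule for it. We also show that the remaining hypothesis, that $Z$ is general, cannot be replaced by positivity of $Z$, either here or in Lam's theorem (Proposition \ref{prop:positive}).

The substance of Theorem \ref{thm:main} is the birationality in (3). The proof starts from an idea familiar in generic global rigidity \cite{Con,GHT}: all points of a general fiber share the conormal vectors, or stresses, of the image. In our setting the stresses may see only a small part of the core. To reach the rest we differentiate them repeatedly, and the resulting error terms vanish because of the cyclic structure of positroids (Lemma \ref{lem:vanish}). The construction of the core was suggested by Schofield's theory of general representations of quivers \cite{Sch}.

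\section{Projection maps and sphericoid varieties}\label{sec:proj}
Let $v_1,\ldots,v_n$ be the columns of a matrix whose rows are a basis of $X \in \Gr(k,n)$, and put $v_{i+n} = v_i$. Let $f_X(i)$ be the least $j \geq i$ with $v_i \in \spn(v_{i+1},\ldots,v_j)$. We use the following facts from \cite{Pos,KLS}. The function $f_X$ is a bijection of $\Z$, and the functions that arise form the set $\Bound(k,n)$. The locus $\oPi_f = \{X \mid f_X = f\}$ is an irreducible, rational, affine variety. Its codimension is the number of pairs $(j,i)$ with $i \in [n]$, $j<i$ and $f(j) > f(i)$. Its closure $\Pi_f$ is a union of such loci, and $[\Pi_f] = \tF_f$.

For $a \leq n-m$ and $h \in \Bound(a,n)$, let
$$
\J_h = \{(A,L) \in \Pi_h \times \Gr(n-m,n) \mid A \subseteq L\}.
$$
This variety is irreducible, of dimension $\dim \Pi_h + m(n-m-a)$. Its image $\Sigma_h \subseteq \Gr(n-m,n)$ is one of the \defn{sphericoid varieties} of \cite[Section 19]{LamCDM}. We identify $\Gr(k,k+m)$ with
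$$
G_Z = \{L \in \Gr(n-m,n) \mid L \supseteq \ker Z\}
$$
by $Y \mapsto Z^{-1}(Y)$. The first two lemmas restate the argument of \cite{Lam} in these terms.

\begin{lemma}\label{lem:slice}
Let $h \in \Bound(a,n)$ with $a \leq k$, and let $Z$ be general. The preimage $\J_h^Z \subseteq \J_h$ of $G_Z$ is irreducible, and the pairs with $A \cap \ker Z = 0$ are dense in it. The map $\J_h^Z \to \Sigma_h \cap G_Z$ is generically finite if and only if $\J_h \to \Sigma_h$ is, and then the degrees agree. In particular, $Y_f = \Sigma_f \cap G_Z$ for $f \in \Bound(k,n)$.
\end{lemma}
\begin{proof}
By Kleiman's theorem on general translates \cite{Kle}, $\J_h^Z$ has pure codimension $\ell m$ in $\J_h$, and it meets any prescribed proper closed subset of $\J_h$ in smaller dimension. The triples $(A,L,K)$ with $(A,L) \in \J_h$ and $K \in \Gr(\ell,L)$ form an irreducible variety, in which $A \cap K \neq 0$ is a proper closed condition. Taking the fiber over a general $K = \ker Z$, we see that the pairs with $A \cap \ker Z \neq 0$ also have smaller dimension. The remaining pairs form a Grassmann bundle over a dense open subset of $\Pi_h$.

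If $\J_h \to \Sigma_h$ has degree $d$, prescribe a proper closed subset containing all fibers that do not have exactly $d$ points. If it is not generically finite, then all of its fibers are infinite.
\end{proof}

\begin{lemma}\label{lem:class}
If $\J_h \to \Sigma_h$ is generically finite of degree $d$, then $d\,[\Sigma_h] = \tau_{a+m}(\tF_h)$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the two projections from the variety of flags $A \subseteq L$, so that $d\,[\Sigma_h] = q_*p^*\tF_h$. Put $r = n-m-a$, the relative dimension of $q$. The Schubert variety $X_\lambda \subseteq \Gr(a,n)$ is given by $\dim(A \cap F_{n-a+i-\lambda_i}) \geq i$ for $i \leq a$. Hence $q(p^{-1}(X_\lambda))$ lies in $X_\mu \subseteq \Gr(n-m,n)$, where $\mu_i = \max(\lambda_i - r,0)$. If $\lambda_a < r$, then $|\mu| > |\lambda| - ar$, so $q_*p^*s_\lambda = 0$. Otherwise a general $L \in X_\mu$ contains exactly one $A \in X_\lambda$, namely $L \cap F_{m+a-\mu_a}$, so $q_*p^*s_\lambda = s_\mu$.
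\end{proof}

\begin{lemma}\label{lem:boundary}
If $\Pi_{f'} \subseteq \Pi_f$ is as in Definition \ref{def:core}, then $\Sigma_{f'} = \Sigma_f$.
\end{lemma}
\begin{proof}
If $f$ does not have kinematical support, every fiber of $\J_f \to \Sigma_f$ is a projective subvariety of $\Pi_f$ of positive dimension. Such a fiber cannot lie in the affine variety $\oPi_f$. Since $\Sigma_f$ is irreducible, we get $\Sigma_f = \Sigma_h$ for some $\Pi_h \subsetneq \Pi_f$. Repeating this, we may assume that $h$ has kinematical support. Then $\Sigma_{f'} \subseteq \Sigma_f$ and $\dim \Sigma_{f'} = \dim \J_{f'} \geq \dim \J_h = \dim \Sigma_f$.
\end{proof}

\section{Conormal spaces of positroid varieties}\label{sec:conormal}
In this section $\K \supseteq \C$ is an algebraically closed field and $V = \K^n$.

\subsection{Local maps and separated tensors}
An \defn{arc} is a cyclic interval $I \subseteq \Z/n\Z$, and $V_I = \spn(e_i \mid i \in I)$. Let $A$ and $W \subseteq U$ be subspaces of $V$. A linear map $\phi: A \to U/W$ is \defn{local} if $\phi(A \cap V_I) \subseteq (V_I + W)/W$ for every arc $I$. In that case, for $x \in A \cap V_I$ the class $\phi(x)$ has a representative in $U \cap V_I$. We write $\Loc(A,U/W)$ for the space of local maps.

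A tensor $x \otimes \xi \in V \otimes V^*$ is \defn{separated} if $x \in V_I$ and $\xi(V_I) = 0$ for some arc $I$. Let $\n(A,W) \subseteq \Hom(V/W,A)$ be the span of the separated tensors with $x \in A$ and $\xi \in W^\perp$, and put $\n(W) = \n(W,W)$. Under the trace pairing, $\n(A,W)$ is the annihilator of $\Loc(A,V/W)$. Hence
\begin{equation}\label{eq:dual}
\Loc(A,U/W) = 0 \iff \text{the restriction } \n(A,W) \to \Hom(U/W,A) \text{ is onto.}
\end{equation}
We regard $N \in V \otimes V^*$ as an $n \times n$ matrix, with strictly upper and strictly lower triangular parts $N_+$ and $N_-$.

Let $W \subseteq V$ have dimension $k$, columns $v_i$, and $f_W = f$. For each $i$ choose a relation
$$
\sum_{t=i}^{f(i)} c_{it} v_t = 0, \qquad c_{ii} = 1, \quad c_{i,f(i)} \neq 0, \quad c_{i+n,t+n} = c_{it}.
$$
If $f(i) = i+n$ we take $v_i - v_{i+n} = 0$. Put $\xi_i = \sum_t c_{it} e_t^* \in W^\perp$, with the index of $e_t^*$ read modulo $n$. By eliminating the first nonzero entry repeatedly, we see that
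\begin{equation}\label{eq:elim}
\parbox{0.82\textwidth}{an element of $W^\perp$ supported on a proper arc is a combination of those $\xi_i$ for which $[i,f(i)]$ lies in that arc.}
\end{equation}

Say that $i \in [n]$ \defn{wraps} if $f(i) > n$. Exactly $k$ indices wrap. If $i$ wraps, write $\xi_i = \eta_i + \eta_i'$, where $\eta_i$ collects the terms with $t \leq n$. Otherwise put $\eta_i = \eta'_i = \xi_i$. The $\eta_i$ have distinct first nonzero positions, and the $\eta'_i$ have distinct last nonzero positions, so both families are bases of $V^*$. It follows that the non-wrapping $\xi_i$ are a basis of $W^\perp$, and that the wrapping $\eta_i$ restrict to a basis of $W^*$.

\begin{lemma}\label{lem:normal}
For $N \in \Hom(V/W,W)$ the following are equivalent:
\begin{enumerate}
\item $N \in \n(W)$;
\item $N = \sum_{i=1}^n y_i \otimes \xi_i$, where $y_i \in W$ vanishes in the positions $[i,f(i)]$;
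\item $N$ has zero diagonal and $N_+W \subseteq W$.
\end{enumerate}
The vectors $y_i$ in (2) are unique, and they span $\im N + N_+W$.
\end{lemma}
\begin{proof}
Statements (1) and (2) are equivalent by \eqref{eq:elim}. Assume (2). Then the diagonal vanishes, and
$$
N_+|_W = \sum_{i \text{ wraps}} y_i \otimes \eta_i|_W.
$$
So the wrapping $y_i$ are determined by $N$ and span $N_+W$. Since the non-wrapping $\xi_i$ are independent, the other $y_i$ are determined too, and lie in $\im N + N_+W$. This proves (3) and the last assertion.

Assume (3), and write $N_+ = \sum z_i \otimes \eta_i$ and $N_- = \sum z'_i \otimes \eta'_i$. By triangularity, $z_i$ is supported before position $i$, and $z'_i$ is supported after the position in $[n]$ congruent to $f(i)$. Restricting $N = N_+ + N_-$ to $W$ shows that $z_i = z'_i \in N_+W$ when $i$ wraps. Take $y_i = z_i$ if $i$ wraps, and $y_i = z_i + z'_i$ otherwise. Then $N = \sum y_i \otimes \xi_i$, the supports are as required, and as before $y_i \in \im N + N_+W \subseteq W$.
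\end{proof}

\begin{corollary}\label{cor:dim}
We have $\dim \Loc(W,V/W) = \dim \Pi_f$.
\end{corollary}
\begin{proof}
The rank of $v_b,\ldots,v_c$ is $\#\{j \in [b,c] \mid f(j) > c\}$, and it equals $k$ for $b \ll c$. So the vectors of $W$ vanishing on $[i,f(i)]$ form a space of dimension $\#\{j < i \mid f(j) > f(i)\}$. By Lemma \ref{lem:normal}, $\dim \n(W)$ is therefore the codimension of $\Pi_f$.
\end{proof}

We will see in Section \ref{ssec:der} that $\n(W)$ is the conormal space of $\Pi_f$ at a generic point $W$. This conormal space is also described in \cite[Section 7]{Pra}.

\subsection{A spanning lemma}
The map $\iota$ in the next proof is a relative of the twist of \cite{MS}.

\begin{lemma}\label{lem:span}
Let $X \subseteq V$, and suppose $\Loc(X,L/X) = 0$ for some $L \supseteq X$ of codimension $m \geq 1$ in $V$. Then for all $L \supseteq X$ of codimension $m$ in a dense open set, defined over any field of definition of $X$, every $N \in \n(X)$ satisfies
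$$
N_+X \subseteq \sum \{\im N' \mid N' \in \n(X),\ N'L \subseteq \im N\}.
$$
\end{lemma}
\begin{proof}
Use the notation above with $W = X$. Let $\cP = \{i \in [n] \mid f(i) < i+n\}$, and write $j \preceq i$ if $[i,f(i)]$ contains a translate of $[j,f(j)]$ by a multiple of $n$. Let $R$ be the algebra of $\cP \times \cP$ matrices $r$ with $r_{ij} = 0$ unless $j \preceq i$. Let $R_0 \subseteq R$ consist of the matrices with zero diagonal. The functionals $\xi_i$ embed $Q = V/X$ in $\K^\cP$. Put $\bar X = \K^\cP/Q$.

Call $K = L/X \subseteq Q$ \defn{good} if, for some $q \in Q$, the map
\begin{equation}\label{eq:good}
R \to \Hom(K,\bar X) \oplus \bar X, \qquad r \mapsto (r|_K,\ rq)
\end{equation}
is onto. This is an open condition. A good $K$ satisfies the conclusion of the lemma, for the following reason. Write $N = \sum y_i \otimes \xi_i$ as in Lemma \ref{lem:normal}, so that $y_i = 0$ for $i \notin \cP$. Let $y: \K^\cP \to X$ send the $i$-th basis vector to $y_i$. Then $y|_Q = N$ and $\im y \supseteq N_+X$. If $r \in R$ and $rK \subseteq Q$, then $N' = yr|_Q = \sum r_{ij}\, y_i \otimes \xi_j$ lies in $\n(X)$, and $N'L \subseteq \im N$. The subspaces $rQ$ for such $r$, including $r = 1$, span $\K^\cP$. So the images of these $N'$ span $\im y$.

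It remains to produce one good subspace. Start from a $K$ with $\Loc(X,K) = 0$.

\smallskip
{\it Step 1: the map $R_0 \to \Hom(K,\bar X)$ is onto.}
Regard $x \in X$ as a periodic sequence. For $\gamma \in \Z$ define $\iota_\gamma(x) \in \K^\cP$ by
$$
\iota_\gamma(x)_i = \sum_{i' \equiv i \bmod n}\ \sum_{t \leq \gamma} c_{i't}x_t.
$$
Since $\sum_t c_{i't}x_t = 0$, only those $i'$ with $i' \leq \gamma < f(i')$ contribute. The difference $\iota_\gamma(x) - \iota_{\gamma-1}(x)$ is the image of $x_\gamma e_\gamma$ in $Q$. So all the $\iota_\gamma$ induce the same map $\iota: X \to \bar X$. The coordinates of $\iota_n(x)$ are $\eta_i(x)$ for wrapping $i$, and zero otherwise. Hence $\iota$ is onto.

If $x$ vanishes on $[j,f(j)]$, then $i'$ can contribute to $\iota_j(x)$ only when $i' < j$ and $f(i') > f(j)$. By Lemma \ref{lem:normal}(2), it follows that $\iota \circ N : Q \to \bar X$ is induced by an element of $R_0$, for every $N \in \n(X)$. Step 1 now follows from \eqref{eq:dual}.

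\smallskip
By Step 1, for each $i \in \cP$ there is $r^{(i)} \in R$ with $r^{(i)}K \subseteq Q$ whose diagonal is the $i$-th unit vector. Let $S_\gamma$ be the set of $i \in \cP$ such that $i' \leq \gamma < f(i')$ for some $i' \equiv i$. This is an upper set of $\cP$. The coordinates outside $S_\gamma$ restrict to a basis of $Q^*$; we saw this for $\gamma = n$, and the general case follows by cyclic symmetry.

\smallskip
{\it Step 2: for general $p \in \K^\cP$ and all $\gamma$, the vectors $r^{(i)}p$ with $i \in S_\gamma$ give a basis of $\bar X$.}
It suffices to treat one $\gamma$. Choose integers $w_i$ that increase strictly along $\preceq$ and are larger on $S_\gamma$ than on its complement. Put $p_i = \epsilon^{-w_i}$, and let $\Delta$ be the diagonal matrix with entries $p_i$. As $\epsilon \to 0$, the vector $\Delta^{-1}r^{(i)}p$ specializes to the $i$-th unit vector. The subspace $\Delta^{-1}Q$ specializes to the coordinate subspace on $\cP \setminus S_\gamma$. So the relevant determinant is not identically zero in $p$.

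\smallskip
Fix a general $p$. Each $j \in \cP$ lies outside $S_{f(j)}$, so by Step 2 there is a relation $\sum t_i r^{(i)}p \in Q$ with $t_j \neq 0$. A general relation therefore has all $t_j \neq 0$. Then $u = \sum t_i r^{(i)}$ is a unit of $R$, with $uK \subseteq Q$ and $up \in Q$. By Steps 1 and 2, the map \eqref{eq:good} with $p$ in place of $q$ is onto. Since $Ru = R$, the subspace $uK$ is good, with $q = up$.
\end{proof}

\subsection{Derivations}\label{ssec:der}
A \defn{derivation} is a $\C$-linear derivation of $\K$. Derivations act entrywise on $V$, on $V^*$ and on matrices, and they preserve every $V_I$. For a subspace $W$, a derivation $\delta$ induces a local map
$$
\delta_W: W \to V/W, \qquad x \mapsto \delta x.
$$

A $\K$-point $x$ of an irreducible complex variety $S$ is \defn{generic} if it lies on no proper closed subvariety defined over $\C$. Each derivation gives a tangent vector at $x$. In characteristic zero these vectors form a space whose dimension is the transcendence degree of $\C(x)$. So $x$ is generic if and only if this dimension is $\dim S$, and then every tangent vector at $x$ comes from a derivation. By Corollary \ref{cor:dim}, if $X$ is a generic point of $\Pi_f$, then every element of $\Loc(X,V/X)$ is of the form $\delta_X$. For such $X$, and $N \in \Hom(V/X,X)$, we thus have
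\begin{equation}\label{eq:conormal}
N \in \n(X) \iff \tr(N \circ \delta_X) = 0 \text{ for all derivations } \delta.
\end{equation}

A \defn{$\delta$-connection} on a $\K$-vector space is an additive map $\nabla$ from the space to itself with $\nabla(cx) = \delta(c)x + c\nabla x$. Any basis is killed by a unique $\delta$-connection, and two $\delta$-connections differ by a linear map. If $X \subseteq U$ and the derivation $\varepsilon$ preserves $X$, we regard $\varepsilon_U$ as a map $U/X \to V/U$.

\begin{lemma}\label{lem:vanish}
Let $X \subseteq U$ and $N \in \n(X) \cap \n(U)$. Write $N = \sum_\alpha u_\alpha \otimes \zeta_\alpha$ as a sum of separated tensors with $u_\alpha \in U$ and $\zeta_\alpha \in U^\perp$. Let $\delta$ be any derivation, let $\nabla$ be a $\delta$-connection on $U/X$, and let $\varepsilon$ be a derivation preserving $X$. Then
$$
\sum_\alpha \zeta_\alpha(\varepsilon_U \nabla \bar u_\alpha) = 0,
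$$
where the bar denotes reduction modulo $X$.
\end{lemma}
\begin{proof}
The sum does not depend on $\nabla$, because $\sum \bar u_\alpha \otimes \zeta_\alpha = 0$. If $u \otimes \zeta$ is separated then $\zeta(\varepsilon u) = 0$, and so $\zeta(\varepsilon_U\nabla(c\bar u)) = c\,\zeta(\varepsilon_U \nabla \bar u)$ for $c \in \K$. Using this and \eqref{eq:elim}, we may pass to the unique expression $N = \sum y_i \otimes \xi_i$ of Lemma \ref{lem:normal} for $U$ without changing the sum. Thus the sum does not depend on the expression for $N$ either. Call it $\sigma(U)$.

We use induction on $\dim U/X$, the case $U = X$ being trivial. Since $N_+$ is nilpotent and preserves $X$ and $U$, the subspace $U' = X + N_+U$ is properly contained in $U$. By Lemma \ref{lem:normal}, all the $y_i$ lie in $U'$. So $\sum y_i \otimes \xi_i$ is also an expression of $N$ as an element of $\n(U')$. Choosing $\nabla$ to preserve $U'/X$, we get $\sigma(U) = \sigma(U') = 0$.
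\end{proof}

We will use Lemma \ref{lem:vanish} in the following form.

\begin{lemma}\label{lem:error}
Let $X \subseteq U$, where $X$ is a generic point of a positroid variety. Let $N = \sum_\alpha x_\alpha \otimes \zeta_\alpha$ be a sum of separated tensors, with $\zeta_\alpha \in U^\perp$ and all $x_\alpha$ in a subspace $D$. Let $w: D \to U/X$ be a local map with $w \circ N = 0$. Let $\nabla$ be a $\delta$-connection on $D$ preserving $\im N$, and let $\varepsilon$ be a derivation preserving $X$. Then
$$
\sum_\alpha \zeta_\alpha(\varepsilon_U\, w \nabla x_\alpha) = 0.
$$
\end{lemma}
\begin{proof}
Since $w$ is local, we can lift $w(x_\alpha)$ to $u_\alpha \in U$ so that $u_\alpha \otimes \zeta_\alpha$ is separated. Then $N' = \sum u_\alpha \otimes \zeta_\alpha$ lies in $\n(U)$ and has image in $X$. For every derivation $\partial$ we have $\tr(N' \partial_X) = \tr(N'\partial_U) = 0$. So $N' \in \n(X)$ by \eqref{eq:conormal}.

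Let $\nabla'$ be a $\delta$-connection on $U/X$. The map $\nabla' w - w\nabla$ is linear and kills $\im N$. Hence our sum equals $\sum \zeta_\alpha(\varepsilon_U \nabla' \bar u_\alpha)$, which vanishes by Lemma \ref{lem:vanish}.
\end{proof}

\section{The generic fiber of a projection}\label{sec:fiber}
Fix one of the varieties $\Sigma = \Sigma_h$ of Section \ref{sec:proj}. Let $\K$ be the algebraic closure of its function field, and let $L \subseteq V$ be the tautological generic point of $\Sigma$. A \defn{solution} is a subspace $X \subseteq L$, of any dimension, such that $(X,L)$ is a generic point of $\J_f$, where $f = f_X$. We call $f$ the \defn{type} of $X$. Solutions of type $f$ exist if and only if $\Sigma_f = \Sigma$ and $\J_f \to \Sigma$ is generically finite. Their number is then the degree of this map.

Let $X$ be a solution. By Section \ref{ssec:der} and Corollary \ref{cor:dim}:
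\begin{equation}\label{eq:tangent}
\parbox{0.82\textwidth}{every pair $(\phi,\chi) \in \Loc(X,V/X) \times \Hom(L,V/L)$ with $\chi|_X \equiv \phi$ modulo $L$ is equal to $(\delta_X,\delta_L)$ for some derivation $\delta$.}
\end{equation}
In particular, as $\delta$ runs over the derivations preserving $X$, the map $\delta_L$ runs over $\Hom(L/X,V/L)$. A derivation with $\delta_L = 0$ is zero, so \eqref{eq:tangent} also gives $\Loc(X,L/X) = 0$. As $L$ is generic among the subspaces containing $X$, the conclusion of Lemma \ref{lem:span} holds for $(X,L)$.

\subsection{The core of a solution}
Call a subspace $A \subseteq X$ \defn{closed} if every $N \in \n(X)$ with $NL \subseteq A$ has $\im N \subseteq A$. Intersections of closed subspaces are closed. Let $\core(X)$ be the smallest closed subspace.

\begin{proposition}\label{prop:coresol}
If $X$ is a solution, then so is $A = \core(X)$.
\end{proposition}
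\begin{proof}
We establish three facts.

(a) {\it Every local map $A \to V/X$ extends to a local map $X \to V/X$.}
Let $N \in \n(X)$ have image in $A$. By Lemma \ref{lem:span} and closedness, $N_+X \subseteq A$. By Lemma \ref{lem:normal}, $N \in \n(A,X)$. Thus
\begin{equation}\label{eq:nA}
\n(X) \cap \Hom(V/X,A) = \n(A,X),
\end{equation}
and (a) follows by taking annihilators in $\Hom(A,V/X)$.

(b) {\it Every linear map $X/A \to V/L$ lifts to a local map $X \to V/X$ that kills $A$.}
The local maps that kill $A$ have annihilator $\n(X) + \Hom(V/X,A)$. So a map $V/L \to X/A$ that annihilates all of them is the reduction modulo $A$ of some $N \in \n(X)$ with $NL \subseteq A$. It is zero by closedness.

(c) {\it $\Loc(A,X/A) = 0$.}
Let $\psi: A \to X/A$ be local. By minimality of $A$, it suffices to show that $\ker \psi$ is closed. Let $N \in \n(X)$ and $NL \subseteq \ker \psi$. Then $\im N \subseteq A$, so by \eqref{eq:nA} we can write $N = \sum x_\alpha \otimes \zeta_\alpha$ with separated terms, $x_\alpha \in A$ and $\zeta_\alpha \in X^\perp$. Lift $\psi(x_\alpha)$ to $x'_\alpha \in X$ so that $x'_\alpha \otimes \zeta_\alpha$ is separated. Then $N' = \sum x'_\alpha \otimes \zeta_\alpha \in \n(X)$ reduces to $\psi \circ N$ modulo $A$. Hence $N'L \subseteq A$, so $\im N' \subseteq A$, and $\psi \circ N = 0$.

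Now take $(\phi,\chi) \in \Loc(A,V/A) \times \Hom(L,V/L)$ with $\chi|_A \equiv \phi$ modulo $L$. By (a) and (b), some $\tilde\phi \in \Loc(X,V/X)$ agrees with $\phi$ on $A$ modulo $X$, and with $\chi$ on $X$ modulo $L$. Choose $\delta$ with $(\delta_X,\delta_L) = (\tilde\phi,\chi)$. Then $\delta_A - \phi \in \Loc(A,X/A)$, so $\delta_A = \phi$ by (c). Thus all such pairs $(\phi,\chi)$ come from derivations. By Corollary \ref{cor:dim} they form a space of dimension $\dim \J_g$, where $g = f_A$. So $(A,L)$ is a generic point of $\J_g$.
\end{proof}

\subsection{Comparing two solutions}
\begin{proposition}\label{prop:key}
If $X$ and $X'$ are solutions, of any types, then $\core(X) \subseteq X'$.
\end{proposition}
\begin{proof}
Put $U = X + X'$. Let $\fd$ and $\fd'$ be the sets of derivations preserving $X$ and $X'$ respectively. A \defn{word} is a composition of elements of $\fd \cup \fd'$. Every construction below is symmetric in $X$ and $X'$, so each step may also be used with their roles exchanged.

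Call a subspace $B \subseteq U$ \defn{inert} if $\Loc(B,U/X) = \Loc(B,U/X') = 0$. An inert subspace lies in $X \cap X'$, since the two quotient maps are local. Sums of inert subspaces are inert. From now on $B$ is the largest inert subspace.

Every $\delta \in \fd \cup \fd'$ preserves $B$. Indeed, $B + \spn(\delta B)$ lies in $U$. A local map $\psi$ from this space to $U/X$ or $U/X'$ kills $B$. Then $\psi \circ \delta$ is linear and local on $B$, so it is zero too. Hence $B + \spn(\delta B)$ is inert.

Define
$$
\cS = \{N \in \n(X) \cap \n(X') \mid NL \subseteq B\}, \qquad C_0 = B + \sum_{N \in \cS} \im N \subseteq X \cap X'.
$$
For $j \geq 0$, let $C_{j+1}$ be the span of $C_j$ and of all $\delta C_j$ with $\delta \in \fd \cup \fd'$. Put $C = \bigcup_j C_j$. We shall show that $C$ is inert.

\smallskip
{\it Step 1: if $N \in \n(X)$ and $NL \subseteq B$, then $\im N \subseteq C_0$.}
By \eqref{eq:dual}, after subtracting an element of $\n(B,X)$ we may assume that $NU = 0$. Let $\delta' \in \fd'$. The endomorphism $\delta'_X \circ N$ of $V/X$ has trace zero. It kills $L/X$, because $\delta'$ preserves $B$. So the induced endomorphism $\delta'_L \circ N$ of $V/L$ has trace zero. As $\delta'_L$ is an arbitrary element of $\Hom(L/X',V/L)$, we get $\im N \subseteq X'$.

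Now $N \in \Hom(V/U, X \cap X')$, so $\tr(N\delta_{X'}) = \tr(N\delta_X) = 0$ for every derivation $\delta$. By \eqref{eq:conormal}, $N \in \cS$.

\smallskip
{\it Step 2: if $N \in \cS$, then $N_+U \subseteq C_1$.}
By symmetry and Lemma \ref{lem:span}, it suffices to show that $\im N' \subseteq C_1$ whenever $N' \in \n(X)$ and $N'L \subseteq \im N$. Write $N'|_{L/X} = N \circ \beta$ with $\beta: L/X \to V/X$, and choose $\delta \in \fd$ with $\delta_L \equiv \beta$ modulo $L$. Differentiating a separated expression for $N$ shows that $\delta N \in \n(X)$. For $v \in L$ we have
$$
(\delta N)v = \delta(Nv) - N(\delta v) \equiv -N'v \pmod{B}.
$$
So Step 1 applies to $N' + \delta N$, and $\im N' \subseteq C_0 + \im(\delta N) \subseteq C_1$.

\smallskip
{\it Step 3: an expansion.}
Let $N \in \cS$ and $D = \im N + N_+U$. By Lemma \ref{lem:normal}, $N$ lies in $\n(U)$, and is a sum $\sum x_\alpha \otimes \zeta_\alpha$ of separated tensors with $x_\alpha \in D$ and $\zeta_\alpha \in U^\perp$. By Step 2, $D \subseteq C_1$. Choose a basis $(b_\rho)$ of $D$ containing a basis of $\im N$, and let $\nabla_\delta$ be the $\delta$-connection that kills it. Write $x_\alpha = \sum_\rho x_\alpha^\rho b_\rho$ and $\mu_\rho = \sum_\alpha x_\alpha^\rho \zeta_\alpha$. Then $N = \sum b_\rho \otimes \mu_\rho$, so $\mu_\rho = 0$ unless $b_\rho \in \im N$.

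For a word $P = \delta_1 \cdots \delta_s$, let $P_i$ be the word obtained by omitting $\delta_i$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
P x_\alpha = \sum_\rho x_\alpha^\rho\, P b_\rho + \sum_{i=1}^s \sum_\rho \delta_i(x_\alpha^\rho)\, P_i b_\rho + R_\alpha,
\end{equation}
where $R_\alpha = 0$ if $s \leq 1$, and $R_\alpha \in C_{s-1}$ if $s \geq 2$.

We also need the following test. Let $w_0: C_0 \to U/X'$ be a linear map that kills $B$. Then
\begin{equation}\label{eq:test}
\sum_{b_\rho \in \im N} \mu_\rho(\delta'_U\, w_0\, b_\rho) = 0 \text{ for all } \delta' \in \fd' \quad \Longrightarrow \quad w_0 \circ N = 0.
\end{equation}
Indeed, the sum is the trace of $\delta'_U w_0 N$ on $V/U$. As $w_0N$ kills $L$, it is also the trace of $\delta'_L w_0 N$ on $V/L$. Finally, $\delta'_L \in \Hom(L/X',V/L)$ is arbitrary.

\smallskip
{\it Step 4: $C \subseteq X \cap X'$.}
Suppose that $C_j \subseteq X \cap X'$, so that $C_{j+1} \subseteq U$. By symmetry, it suffices to show that $\delta P^\circ C_0 \subseteq X'$ for each $\delta \in \fd$ and each word $P^\circ$ of length $j$, since $\delta P^\circ C_0 \subseteq X$ is clear. Shorter words map $C_0$ into $C_j$. Hence $\delta P^\circ$ induces a linear map $w_0: C_0 \to U/X'$, and this map kills $B$.

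Let $N \in \cS$ and $\delta' \in \fd'$, and put $P = \delta'\delta P^\circ$. Because the tensors are separated, $\sum_\alpha \zeta_\alpha(Px_\alpha) = 0$. Substitute \eqref{eq:leibniz} into this identity. The remainders lie in $C_{j+1} \subseteq U$ and contribute nothing.

For the $i$-th middle term, write $P_i = \varepsilon P'$, where $P'$ has length $j$. Suppose $\varepsilon \in \fd$; the case $\varepsilon \in \fd'$ is the same with $X'$ in place of $X$. The word $P'$ maps $D$ into $C_{j+1} \subseteq U$, and shorter words map $D$ into $C_j \subseteq X$. So $P'$ induces a linear, local map $w: D \to U/X$. We have $w \circ N = 0$, as $P'C_0 \subseteq C_j$. The $i$-th middle term contributes
$$
\sum_\alpha \zeta_\alpha(\varepsilon_U\, w \nabla_{\delta_i} x_\alpha),
$$
which is zero by Lemma \ref{lem:error}.

What remains is $\sum_\rho \mu_\rho(Pb_\rho) = 0$. This is the hypothesis of \eqref{eq:test}. So $w_0 \circ N = 0$ for all $N \in \cS$, and $w_0 = 0$.

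\smallskip
{\it Step 5: $C$ is inert.}
By symmetry, it suffices to show that a local map $\psi: C \to U/X'$ is zero. It kills $C_{-1} := B$. Suppose that it kills $C_j$, where $j \geq -1$, and let $P$ be a word of length $j+1$. Then $w_0 = \psi P$ is linear on $C_0$ and kills $B$.

Let $N \in \cS$ and $\delta' \in \fd'$. Since $\psi$ is local, $\sum_\alpha \zeta_\alpha(\delta'_U\, \psi P x_\alpha) = 0$. Again substitute \eqref{eq:leibniz}. The remainders are killed by $\psi$. Each $\psi P_i$ is linear and local on $D$ and kills $\im N$. So the middle terms contribute zero, by Lemma \ref{lem:error} for $X' \subseteq U$. By \eqref{eq:test} we get $w_0 = 0$. Thus $\psi$ kills $C_{j+1}$, and by induction $\psi = 0$.

\smallskip
By the maximality of $B$, we conclude that $C_0 = B$. Step 1 now says that $B$ is a closed subspace of $X$. Therefore $\core(X) \subseteq B \subseteq X'$.
\end{proof}

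\begin{theorem}\label{thm:least}
There is a solution $A$ that is contained in every solution, and $A = \core(X)$ for every solution $X$. If $g$ is the type of $A$, then $\Sigma_g = \Sigma$ and $\J_g \to \Sigma$ is birational.
\end{theorem}
\begin{proof}
Solutions exist by the proof of Lemma \ref{lem:boundary}. Let $X$ and $X'$ be two of them. By Proposition \ref{prop:coresol}, $\core(X')$ is a solution, so it contains $\core(X)$ by Proposition \ref{prop:key}. By symmetry, all solutions have the same core $A$. A solution of type $g$ contains $A$ and has the same dimension, so it equals $A$.
\end{proof}

\section{Amplituhedron varieties and cores}\label{sec:main}
\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g \in \Bound(a,n)$ be given by Theorem \ref{thm:least} for $\Sigma = \Sigma_f$. We first check that $g$ is the unique core of $f$. By Lemma \ref{lem:boundary} we may assume that $f$ has kinematical support.

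A generic point of $\Pi_f$ contains a point of $\Pi_g$. This is a closed condition, so $g \sqsubseteq f$. The equality $\dim \J_g = \dim \J_f$ is the dimension condition of Definition \ref{def:core}. Suppose $h$ also satisfies both conditions. Then $\Sigma_f \subseteq \Sigma_h$ and $\dim \J_h = \dim \J_f = \dim \Sigma_f$. So $\Sigma_h = \Sigma$, and there is a solution of type $h$. It contains the least solution. Hence it has dimension greater than $a$, or $h = g$.

Part (3) follows from Lemma \ref{lem:slice}, since $Y_f = \Sigma \cap G_Z$ and $\J_g \to \Sigma$ is birational.

By Lemma \ref{lem:class}, $[\Sigma] = \tau_{a+m}(\tF_g)$. If $f$ has kinematical support, the same lemma gives $d_f[\Sigma] = \tau_{k+m}(\tF_f)$, and (2) follows. By \cite{Kle}, the intersection $\Sigma \cap G_Z$ is generically transverse, so $[Y_f]$ is the restriction of $[\Sigma]$ to $G_Z$. Restriction sends $s_\mu$ to $s_\mu$, since the two Grassmannians have the same quotient bundle. This proves (1).

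Finally, $g$ and $\Sigma$ determine each other. If $\Sigma_f \not\subseteq \Sigma_{f'}$, then by \cite{Kle} the set $\Sigma_f \cap \Sigma_{f'} \cap G_Z$ has smaller dimension than $Y_f$. This proves (4).
\end{proof}

\subsection{Computing the core and the degree}
\begin{proposition}\label{prop:algorithm}
Let $f$ have kinematical support, and let $(X,L)$ be a general complex point of $\J_f$. Define
$$
A_0 = 0, \qquad A_{j+1} = \sum\{\im N \mid N \in \n(X),\ NL \subseteq A_j\}.
$$
Then the core of $f$ is $f_{A_k}$.
\end{proposition}
\begin{proof}
At the generic point, the $A_j$ increase and lie in every closed subspace of $X$. They stabilize after at most $k$ steps, at a closed subspace. So $A_k = \core(X)$. All the ranks involved are constant on a dense open subset of $\J_f$.
\end{proof}

Lemma \ref{lem:normal}(2) describes $\n(X)$ explicitly, so each step amounts to solving a linear system.

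\begin{corollary}
Let $f$ have kinematical support and core $g \in \Bound(a,n)$. If $a \geq k-1$, then $d_f = 1$. In particular, if $k \leq 2$ and $\dim \Pi_f < km$, then $d_f = 1$.
\end{corollary}
\begin{proof}
Suppose $X \neq X'$ are solutions of type $f$. Then their common core $A$ is a hyperplane in each. For an arc $I$, the dimension of $X \cap V_I$ depends only on $f$. So $X \cap V_I \not\subseteq A$ implies $X' \cap V_I \not\subseteq A$. A map $X \to L/X$ with kernel $A$ and image $(X+X')/X$ is therefore local. This contradicts $\Loc(X,L/X) = 0$. For the last statement, note that $a = 0$ only if $\dim \Pi_f = km$.
\end{proof}

\begin{example}\label{ex:five}
Let $(k,m,n) = (3,4,10)$ and $f = [2,7,4,9,6,11,8,13,10,15]$. Then $\Pi_f$ is the locus where $v_i$ and $v_{i+1}$ are parallel for all odd $i$. It has dimension $11$ and class $s_{(1,1)}^5$, and $\tau_7(\tF_f) = 5s_{(1)}$. The theorem of \cite{Lam} gives $d_f \in \{1,5\}$.

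Here $\n(X) = \bigoplus_{i \text{ odd}} H_i \otimes \xi_i$, where $H_i$ is the plane $x_i = 0$ in $X$. The five $\xi_i$ restrict to functionals in general position on the $3$-dimensional space $L/X$. As $10 > 9$, some nonzero $N$ kills $L$. Its image cannot be a line, since that line would lie in four of the $H_i$. So $\dim A_1 \geq 2$. If $A_1$ is a plane, then four of the $H_i$ map onto $X/A_1$. A relation among the corresponding four functionals on $L/X$ then shows that $A_2 = X$. Thus $f$ is its own core, $d_f = 1$, and $[Y_f] = 5s_{(1)}$.
\end{example}

\begin{example}\label{ex:sum}
Let $(k,m,n) = (5,4,18)$. Let $\Pi_f$ consist of the sums $X_1 \oplus X_2$, where $X_1 \subseteq \C^{10}$ is as in Example \ref{ex:five}, and $X_2 \in \Gr(2,8)$ has four consecutive pairs of parallel columns. The second factor is the $8$-dimensional example of degree two in \cite{Lam}. Let $\Pi_g \subseteq \Gr(3,18)$ consist of the subspaces $X_1 \oplus 0$.

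A general $L \in \Sigma_g$ is the kernel of a $4 \times 18$ matrix whose last eight columns are general. So $\Sigma_f = \Sigma_g$ and $d_f = 2$. Elements of $\n(X_1 \oplus 0)$ can be changed freely on $e_{11},\ldots,e_{18}$, so the computation of Example \ref{ex:five} shows that $g$ is the core. Hence $[Y_f] = 5s_{(1)}$, while $\tau_9(\tF_f) = 10s_{(1)}$. The degree is neither $1$ nor the greatest common divisor of the coefficients.
\end{example}

\subsection{Positive maps $Z$}
A real matrix $Z$ is \defn{positive} if all its maximal minors are positive. Such a matrix need not be general enough for the class formula.

\begin{proposition}\label{prop:positive}
Let $(k,m,n) = (6,3,12)$ and $f = [12,11,\ldots,7,18,17,\ldots,13]$. Let $Z$ be the positive matrix with rows $Z_i = (1,t_i,\ldots,t_i^8)$, where $t_i = 2i-13$. Then $Z_f$ is birational onto its image, but the closure of the image does not have class $\tau_9(\tF_f)$. For general $Z$ it does.
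\end{proposition}
\begin{proof}
The variety $\Pi_f \cong (\mathbb P^1)^6$ consists of the sums of six lines, one in each plane $\spn(e_i,e_{13-i})$. Indeed, a general such sum has affine permutation $f$, and $\Pi_f$ has codimension $30$. The integral of $s_{(3,3)}$ over $\Pi_f$ is the coefficient of $x_1 \cdots x_6$ in $s_{(3,3)}$, which is $5$. So $s_{(3,3,3,3)}$ has coefficient $5$ in $\tau_9(\tF_f)$. In the same way, the integral of $s_{(1^6)}$ shows that $\tau_9(\tF_f)$ has a coefficient equal to $1$. So $d_f = 1$ for general $Z$, which gives the last statement.

Split $\C^9 = \C^5 \oplus \C^4$ into the coordinates of even and odd degree, and put $u_i = t_i^2$ for $i \leq 6$. Then $\spn(Z_i,Z_{13-i})$ has the basis
$$
p_i = (1,u_i,\ldots,u_i^4) \in \C^5, \qquad q_i = (1,u_i,u_i^2,u_i^3) \in \C^4.
$$
The subspaces $Y(z) = \spn(p_i + z_iq_i \mid i \leq 6)$ are dense in the image. There is a unique relation $\sum \rho_ip_i = 0$ up to scale, and all $\rho_i \neq 0$. The relations among the $q_i$ have coefficients $\rho_i(\alpha + \beta u_i)$. The space $Y(z) \cap \C^4$ is spanned by $\sum \rho_i z_i q_i$. For general $z$, it follows that $Y(z)$ has dimension $6$ and contains no $q_i$. So $Y(z)$ determines $z$, and $Z_f$ is birational.

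The coefficient of $s_{(3,3,3,3)}$ in the class of the image is the number of $Y(z)$ that contain two given general vectors. Write these vectors as $\sum c_i(p_i + z_iq_i)$ and $\sum c'_i(p_i+z_iq_i)$. Then
$$
c_i = \rho_i(a_i + \lambda), \qquad c_iz_i = \rho_i(b_i + \alpha + \beta u_i),
$$
and similarly with primes. Here $a_i,b_i,a'_i,b'_i$ are constants, and $\lambda,\alpha,\beta,\lambda',\alpha',\beta'$ are unknowns. Eliminating $z_i$ gives six equations
$$
(b_i + \alpha + \beta u_i)(a'_i + \lambda') = (b'_i + \alpha' + \beta' u_i)(a_i + \lambda).
$$
Each of our subspaces has $(c_i,c'_i) \neq (0,0)$ for all $i$, since otherwise $z_i$ could be varied. So they give distinct isolated solutions of this system.

The quadratic part of the $i$-th equation is $(\alpha\lambda' - \alpha'\lambda) + (\beta\lambda' - \beta'\lambda)u_i$. The system is therefore equivalent to four linear and two quadratic equations. By B\'ezout's theorem it has at most four isolated solutions. So the coefficient is less than $5$.
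\end{proof}

\section{Some further directions}\label{sec:other}
\subsection{Combinatorics of cores}
By Theorem \ref{thm:least}, the varieties $\Sigma_f \subseteq \Gr(n-m,n)$ are in bijection with the bounded affine permutations that are their own cores. We recognize these by linear algebra.

\begin{problem}
Give a rule for the core in terms of the permutation $f$ or its plabic graphs, and count the cores for given $m$ and $n$.
\end{problem}

\subsection{Special maps $Z$}
The example in Proposition \ref{prop:positive} relies on a symmetry of $Z$ and on nested intervals in $f$.

\begin{problem}
For which $f$ does Theorem \ref{thm:main}(1) hold for every positive $Z$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AT} N.~Arkani-Hamed and J.~Trnka, The amplituhedron, J. High Energy Phys. 2014, no.~10, 030.
\bibitem{Con} R.~Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005), 549--563.
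\bibitem{EPSTW} C.~Even-Zohar, M.~Parisi, M.~Sherman-Bennett, R.~Tessler, and L.~Williams, Plabic tangles and cluster promotion maps, arXiv:2508.02891.
\bibitem{GHT} S.~Gortler, A.~Healy, and D.~Thurston, Characterizing generic global rigidity, Amer. J. Math. 132 (2010), 897--939.
\bibitem{Kle} S.~Kleiman, The transversality of a general translate, Compositio Math. 28 (1974), 287--297.
\bibitem{KLS} A.~Knutson, T.~Lam, and D.~Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013), 1710--1752.
\bibitem{LamAff} T.~Lam, Affine Stanley symmetric functions, Amer. J. Math. 128 (2006), 1553--1586.
\bibitem{Lam} T.~Lam, Amplituhedron cells and Stanley symmetric functions, Comm. Math. Phys. 343 (2016), 1025--1037; arXiv:1408.5531.
\bibitem{LamCDM} T.~Lam, Totally nonnegative Grassmannian and Grassmann polytopes, in Current Developments in Mathematics 2014, Int. Press, 2016; arXiv:1506.00603.
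\bibitem{LamTwo} T.~Lam, On the face stratification of the $m=2$ amplituhedron, arXiv:2403.06948.
\bibitem{LLZ} T.~Lam, J.-R.~Li, and F.~Zaffalon, Spectral discriminants and webs, arXiv:2612.29423.
\bibitem{MS} G.~Muller and D.~Speyer, The twist for positroid varieties, Proc. Lond. Math. Soc. 115 (2017), 1014--1071.
\bibitem{Pos} A.~Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.
\bibitem{Pra} E.~Pratt, Conormal rank of subvarieties of Grassmannians, arXiv:2609.24694.
\bibitem{PS} E.~Pratt and B.~Sturmfels, The Chow--Lam form, arXiv:2401.10795.
\bibitem{Sch} A.~Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992), 46--64.
\end{thebibliography}

\end{document}
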